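\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PDiff}{\mathrm{PDiff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PMap}{\mathrm{PMap}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\title{Euler classes of infinite-type surface bundles beyond the stable range}
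\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler and MMM classes of infinite-type surface bundles in all degrees. In infinite genus, the Euler classes are polynomial generators over the integral cohomology of the unmarked mapping class group. In finite genus, under a doubling condition which holds for all stable end spaces, these classes satisfy exactly the same relations as for an associated surface of finite type. In particular, in genus $g\geq2$ the $n$-th power of the Euler class then has infinite order if and only if $n<g$. We show that our condition is optimal among those inherited by clopen sets of ends. We also compute the order of every power of the Euler class for planar surfaces satisfying the condition, and prove the pointed non-lifting theorem for every infinite-type surface.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a smooth oriented surface, and let $\PDiff^k(S)$ be the group of its orientation-preserving diffeomorphisms that fix marked points $p_1,\dots,p_k$. The cohomology of $B\PDiff^k(S)$ consists of the characteristic classes of $S$-bundles with $k$ disjoint sections. The vertical tangent planes along the sections give \emph{Euler classes} $e_1,\dots,e_k\in H^2(B\PDiff^k(S);\Z)$. For $k=1$ we write $\Diff_\ast(S)$ and $e$.

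Bustamante, Jim\'enez Rolland and Morales \cite{BJM} studied these classes when $S$ has infinite type. They proved that $\Q[e_1,\dots,e_k]$ injects into $H^*(B\PDiff^k(S);\Q)$ in infinite genus. In finite genus $g\geq2$ they defined MMM classes $\nu_i$ by filling in the ends, and proved that the $\nu_i$ and $e_j$ are algebraically independent up to degree $\lfloor(2g-2)/3\rfloor$. The aim of this paper is to find the relations among these classes in all degrees, and over the integers where possible.

In infinite genus the answer does not depend on the ends.

\begin{theoremalpha}\label{A}
For every surface $S$ of infinite genus and every commutative ring $R$,
\[
H^*(B\PDiff^k(S);R)\cong H^*(B\Diff(S);R)[e_1,\dots,e_k].
\]
\end{theoremalpha}

Our main results concern finite genus, where the ends matter. Write the surface as $Y=S_g\setminus E$, with $S_g$ closed of genus $g$ and $E$ compact and totally disconnected. Let $F(E)$ be the union of the finite orbits of $\Homeo(E)$. We call $E$ \emph{doubling} if $F(E)$ is finite and $E$ is homeomorphic, relative to $F(E)$, to two copies of $E$ glued along $F(E)$. We will see that this holds whenever every end is stable in the sense of Mann and Rafi \cite{MR}, for instance when $E$ is countable.

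Filling in the ends gives a map
\[
\kappa:B\PDiff^k(Y)\longrightarrow B\PDiff^k(S_g).
\]
If $F(E)$ consists of finitely many orbits $F_1,\dots,F_s$, then $\kappa$ lifts to a map $\kappa_F$ to the classifying space of the subgroup $\PDiff^k(S_g;F_\bullet)$ preserving each $F_i$.

\begin{theoremalpha}\label{B}
Let $Y=S_g\setminus E$ be an infinite-type surface of genus $g\geq0$ with $E$ doubling.
\begin{enumerate}
\item If $k\geq1$ or $F(E)\neq\emptyset$, then $\kappa_F$ is split surjective on integral homology. For every abelian group $A$ it induces an injection, in all degrees,
\[
H^*(B\PDiff^k(S_g;F_\bullet);A)\hookrightarrow H^*(B\PDiff^k(Y);A).
\]
\item If $2g-2+k>0$, then $\kappa^*$ is injective on rational cohomology in all degrees.
\item If $g\geq2$, the $\Q$-algebra generated by the $\nu_i$ and $e_j$ is isomorphic to the tautological subring of $H^*(\mathcal M_{g,k};\Q)$. The class $e^n\in H^{2n}(B\Diff_\ast(Y);\Z)$ has infinite order if and only if $n\leq g-1$.
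\end{enumerate}
\end{theoremalpha}

For comparison, \cite{BJM} gives infinite order for $n\leq(g-1)/3$. One might expect parts (2) and (3) to hold with no condition on the ends. This is false, and among conditions that pass to clopen subsets ours is the weakest possible. To state this, let $\PDiff^k_\partial(S_{g,1})\subset\PDiff^k(S_g)$ be the subgroup fixing pointwise a disk disjoint from the marked points, and let $c$ be the induced map of classifying spaces.

\begin{theoremalpha}\label{C}
Take cohomology with rational coefficients. If $F(E)$ is infinite, then $\ker\kappa^*=\ker c^*$ for all $g$ and $k$, and $e^{g-1}=0$ on $B\Diff_\ast(S_g\setminus E)$ for all $g\geq3$. Moreover, for any end space $E$ the following are equivalent, where $U$ ranges over the nonempty clopen subsets of $E$.
\begin{enumerate}
\item[(a)] $F(U)$ is finite for every $U$.
\item[(b)] Every $U$ is doubling.
\item[(c)] For every $U$, the map $\kappa^*$ of $S_g\setminus U$ is injective whenever $2g-2+k>0$.
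\item[(d)] For every $U$, the class $e^2$ is nonzero on $B\Diff_\ast(S_3\setminus U)$.
\end{enumerate}
These conditions hold if every point of $E$ is stable.
\end{theoremalpha}

The inclusion $\ker\kappa^*\subset\ker c^*$ holds for every $E$, and end spaces with $F(E)$ infinite exist (Example \ref{exa}). Thus a rational class of $B\PDiff^k(S_g)$ survives on \emph{every} infinite-type surface of genus $g$ if and only if it survives on $S_{g,1}$.

In genus zero, Theorem \ref{B} leads to a closed formula.

\begin{theoremalpha}\label{D}
Let $Y=S^2\setminus E$ be of infinite type with $E$ doubling, and put $m_i=|F_i|$. If $|F(E)|\leq1$, all powers of $e$ are rationally nonzero. Otherwise, for every $n\geq1$, the order of $e^n\in H^{2n}(B\Diff_\ast(Y);\Z)$ is the greatest common divisor of the numbers $m_i(m_i-1)$ and $m_im_j$, $i\neq j$.
\end{theoremalpha}

For example, if $E$ is countably infinite with $m\geq2$ points of maximal Cantor--Bendixson rank, every power of $e$ has order $m(m-1)$. The planar binary tree surfaces in \cite[Theorem C]{BJM} have $E\cong E\sqcup E$, so they belong to the case $F(E)=\emptyset$.

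Lastly, we remove the hypotheses on the genus and the ends from \cite[Theorem E]{BJM}.

\begin{theoremalpha}\label{E}
For every infinite-type surface $S$, no finite index subgroup of $\Map_\ast(S)=\pi_0\Diff_\ast(S)$ lifts to the group of $C^1$ diffeomorphisms fixing $\ast$.
\end{theoremalpha}

\subsection{What is left open}
We do not decide whether $\kappa^*$ is injective for an individual $E$ which has $F(E)$ finite but is not doubling. By Theorem \ref{C}, such a space contains a clopen subset for which injectivity fails. For $n\geq g\geq1$, Theorem \ref{B} identifies the order of $e^n$ with its order for a finite-type surface, which we do not compute.

\subsection{Relation with other work}
Theorem \ref{A} is an analogue of the stable splitting of B\"odigheimer and Tillmann \cite{BT}, and like theirs it rests on Harer stability. Palmer and Wu computed the homology of the mapping class groups of one-holed and once-punctured binary tree surfaces \cite{PW1}, and studied which homology classes have finite-type support \cite{PW2}.

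The proof of Theorem \ref{B} starts from the detection of powers of $e$ on finite cyclic subgroups, used in \cite{JJ} and \cite[Lemma 5.1]{BJM}. In finite positive genus such subgroups have bounded order, so we use fractional Dehn twists instead. They detect all classes with finite coefficients. To pass to integral and rational coefficients, we show that they all factor through one space with finitely generated homology. This space is modeled on the complexes used for Thompson's groups and their relatives \cite{Bro,Far,GLU}. The prototype is Thompson's group $T$, whose Euler class has nonzero powers by work of Ghys and Sergiescu \cite{GS}.

Theorem \ref{C} uses a relation of Buryak, Shadrin and Zvonkine \cite{BSZ} and Vaught's back-and-forth method; see \cite{Apps} for related classification results for primitive Stone spaces. Theorem \ref{E} is an application of the method of Salter and Tshishiku \cite{ST}.

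\subsection{Notation}
Surfaces are connected and oriented, and their homeomorphisms preserve orientation. They have no boundary unless we say otherwise. The group $\Homeo(S;A_1,\dots,A_r)$ consists of the homeomorphisms preserving each subset $A_i$. Homology is integral unless coefficients are shown. We work with spaces up to weak equivalence, and the homology of a category is that of its classifying space.

\subsection{Organization of the paper}
Section \ref{sec:back} collects background. Section \ref{sec:split} proves the splitting theorem behind Theorem \ref{B}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:AB}, Theorems \ref{C} and \ref{D} in Section \ref{sec:CD}, and Theorem \ref{E} in Section \ref{sec:E}.

\section{Background}\label{sec:back}
\subsection{End spaces}
An \emph{end space} is a compact, metrizable, totally disconnected space. Two points are \emph{similar} if a homeomorphism between clopen neighborhoods takes one to the other. Disjoint homeomorphic clopen sets can be swapped, so the similarity classes in $E$ are the orbits of $\Homeo(E)$. A point $x$ is \emph{stable} if it has a clopen neighborhood $N$ such that every neighborhood of $x$ contains a clopen copy of $N$. Any smaller clopen neighborhood of $x$ then has the same property. Countable end spaces are compact ordinals, and all their points are stable.

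For a finite set $Q\subset E$, let $n_QE$ be the union of $n$ copies of $E$ glued along $Q$. We say that $E$ \emph{doubles along $Q$} if $E\cong2_QE$ by a homeomorphism which is the identity on $Q$. By induction, $E\cong n_QE$ relative to $Q$ for all $n\geq1$.

\subsection{Classification of surfaces}\label{sec:class}
We use the classification in two forms. First, every homeomorphism between compact totally disconnected subsets of $S_g$ extends to $S_g$ \cite{Ric}.

Second, let $K,K'$ be compact totally disconnected subsets of a closed disk $\Delta$, each meeting $\partial\Delta$ exactly in the point $v$. If $(K,v)\cong(K',v)$, then some homeomorphism of $\Delta$ fixing $\partial\Delta$ pointwise takes $K$ to $K'$. Indeed, $\Delta\setminus K$ and $\Delta\setminus K'$ are planar, and each has one boundary line with both ends at $v$. They are homeomorphic by \cite{BM}. One corrects the homeomorphism in a collar of that line and extends it over the ends.

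\subsection{Classifying spaces}\label{sec:spaces}
The diffeomorphism and homeomorphism groups of a surface with finitely many marked points are weakly equivalent. In infinite type their path components are weakly contractible, so their classifying spaces are those of the discrete mapping class groups. Also $\Homeo(S_g\setminus E)\cong\Homeo(S_g;E)$, which defines $\kappa$ and $\kappa_F$. These maps preserve the Euler classes, and $\nu_i$ is by definition the pullback of the $i$-th MMM class of $S_g$. See \cite{Yag} and \cite[Sections 1.2, 2.3, 3.3 and 4.2]{BJM}.

\subsection{Finite-type surfaces}\label{sec:finite}
For finite sets $Q_i$, the space $B\Homeo(S_g;Q_1,\dots,Q_r)$ has finitely generated homology in each degree. Mapping class groups of compact surfaces are of type $FP_\infty$. For $g\geq2$ the rational cohomology of $B\PDiff^k(S_g)$ is that of the moduli space $\mathcal M_{g,k}$, with $e_j=-\psi_j$. We need the following two facts, for $g\geq 2$:
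\begin{gather}
e^{g-1}\neq0\quad\text{and}\quad e^g=0\qquad\text{in }H^*(\mathcal M_{g,1};\Q),\label{socle}\\
e_1^{g-2}e_2=\frac{2g-1}{3(g-1)}\bigl((g-2)e_1^{g-1}+e_2^{g-1}\bigr)\qquad\text{in }H^*(\mathcal M_{g,2};\Q).\label{bsz}
\end{gather}
The first is due to Faber and Looijenga \cite{Fab,Loo}. The second is the case of two points of the generalized top intersection formula \cite[Section 1.3]{BSZ}.

\section{A splitting theorem}\label{sec:split}
\begin{thm}\label{split}
Let $E\subset S_g$ be an infinite end space, and let $Q=Q_1\sqcup\dots\sqcup Q_r\subset E$, where $r\geq1$ and each $Q_i$ is a nonempty finite set of mutually similar points. Put
\[
\cG=\Homeo(S_g;E,Q_1,\dots,Q_r),\qquad\cH=\Homeo(S_g;Q_1,\dots,Q_r).
\]
If $E$ doubles along $Q$, then $B\cG\to B\cH$ is split surjective on integral homology, and injective on cohomology with coefficients in any abelian group.
\end{thm}

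We will construct a space $X$ and a map $X\to B\cG$, and apply the next lemma to the composite $X\to B\cH$.

\begin{lem}\label{algebra}
Let $f:X\to Z$ be a map of spaces with finitely generated homology in each degree. If $f$ is surjective on $H_*(-;\Z/N)$ for all $N\geq1$, then it is split surjective on integral homology, and injective on cohomology with coefficients in any abelian group.
\end{lem}
\begin{proof}
Consider the natural exact sequence $0\to H_d/N\to H_d(-;\Z/N)\to H_{d-1}[N]\to0$, where $[N]$ denotes the $N$-torsion. Let $N'\geq1$ annihilate the torsion of $H_{d-1}(X)$. Reduction from $\Z/NN'$ to $\Z/N$ multiplies the right-hand term by $N'$. So every class in $H_d(X;\Z/NN')$ agrees modulo $N$ with an integral class.

Given $y\in H_d(Z)$, lift its reduction modulo $NN'$ to $X$ and reduce modulo $N$. This shows that $y\in f_*H_d(X)+NH_d(Z)$. The cokernel of $f_*$ is therefore divisible and finitely generated, hence zero. The exact sequence also shows that $f_*$ is surjective on $N$-torsion subgroups. Write $H_d(Z)$ as a sum of cyclic groups. Each generator lifts to an element of the same order, which gives a splitting. Finally, $f^*$ is injective on both outer terms of the universal coefficient sequence for cohomology, hence on the middle term.
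\end{proof}

\subsection{Cutting the end space}
Choose a clopen partition $E=U_1\sqcup\dots\sqcup U_r$ with $U_i\cap Q=Q_i$. Let $\varphi:E\to E$ be a doubling homeomorphism $E\to2_QE$ followed by the fold map, and put $A_{ij}=U_i\cap\varphi^{-1}(U_j)$. Then $Q_i\subset A_{ii}$. Collapsing $Q_i$ to a base point gives pointed end spaces
\[
V_i=A_{ii}/Q_i,\qquad
\overline U_i=U_i/Q_i=V_i\sqcup\bigsqcup_{j\neq i}A_{ij},\qquad
W_i=\varphi^{-1}(U_i)/Q_i=V_i\sqcup\bigsqcup_{j\neq i}A_{ji}.
\]
The doubling homeomorphism induces pointed homeomorphisms
\begin{equation}\label{double}
W_i\cong\overline U_i\vee\overline U_i.
\end{equation}

\subsection{A category of decorated surfaces}
A \emph{decorated surface} is a compact surface $M$ of genus $g$ with $|Q|$ boundary circles and the following data.
\begin{itemize}
\item The boundary circles are colored, with $|Q_i|$ circles of color $i$.
\item Each circle is divided into a positive finite number of arcs, parametrized compatibly with the orientation. Each arc is declared \emph{plain} or \emph{active}.
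\item The interior contains finitely many disjoint closed disks with orientation-preserving parametrizations. Each has a label $(i,j)$ with $i\neq j$.
\end{itemize}
Let $s_i$ be the number of active arcs of color $i$. Let $n_i$ be the number of all arcs of color $i$, counting the active ones twice. We require that the number of disks labeled $(i,j)$ be
\begin{equation}\label{count}
a_{ij}=2n_i-n_j-2s_i.
\end{equation}
The \emph{height} of $M$ is $n_1+\dots+n_r$. An isomorphism is a homeomorphism respecting all the data, including the parametrizations. It may permute circles, arcs and disks.

For each color $i$ fix two \emph{tiles} $T_i^-$ and $T_i^+$. Each is a bigon with a parametrized inner side and an outer side.
\begin{itemize}
\item The outer side of $T_i^-$ is one plain arc. This tile contains one disk labeled $(j,i)$ for each $j\neq i$.
\item The outer side of $T_i^+$ consists of two plain arcs. This tile contains two disks labeled $(i,j)$ for each $j\neq i$.
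\end{itemize}
To \emph{resolve} an active arc of color $i$, negatively or positively, is to glue the inner side of $T_i^-$ or $T_i^+$ to it. A negative resolution lowers both $n_i$ and $s_i$ by one. A positive resolution lowers $s_i$ by one and preserves $n_i$. Both preserve condition \eqref{count}.

Let $\cK$ be (a small model of) the following category. Its objects are the decorated surfaces. A morphism $M\to M'$ consists of a choice $\epsilon$ of signs on some of the active arcs of $M$, and an isotopy class of isomorphisms from the resolved surface $M_\epsilon$ to $M'$. Morphisms are composed by extending isomorphisms over tiles by the identity. If $M$ has $s$ active arcs, the category of morphisms out of $M$ is equivalent to the poset of choices $\epsilon$. This is the poset of faces of an $s$-dimensional cube, ordered by reverse inclusion.

We now fill each decorated surface with ends. Let $\Delta$ be the cone on $[0,1]$. Embed each $V_i$ and each $W_i$ in $\Delta$, with the base point at the apex and the rest in the interior. Embed each $A_{ij}$, $i\neq j$, in the interior of the standard disk. Let $\widehat M$ be the closed surface obtained by coning off each boundary circle of $M$. Place $V_i$ in the cone on every plain arc of color $i$, place $W_i$ in the cone on every active arc of color $i$, and place $A_{ij}$ in every disk labeled $(i,j)$. The union is an end space $E_M\subset\widehat M$ containing the colored cone points.

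A resolution replaces a triangle containing $W_i$ by the union of a tile and one or two triangles. This union is again a triangle. The set it contains meets its boundary only at the apex, and is a copy of $W_i$ in the negative case and of $\overline U_i\vee\overline U_i$ in the positive case. By \eqref{double} and Section \ref{sec:class}, we can fix homeomorphisms $\theta_i^\pm$ from the old triangle to the new one which match these sets and are the identity on the three sides. Using $\theta_i^\pm$ at every resolved arc and the identity elsewhere gives a homeomorphism
\[
(\widehat M,E_M)\longrightarrow(\widehat{M_\epsilon},E_{M_\epsilon}).
\]
The triangles of different arcs have disjoint interiors, and isomorphisms respect parametrizations. So these homeomorphisms are compatible with successive resolutions and with isomorphisms.

We obtain a functor from $\cK$ to the groupoid whose objects are closed surfaces with an embedded end space and a colored finite subset of it, and whose morphisms are isotopy classes of homeomorphisms preserving these data. The component of $(S_g,E,Q_\bullet)$ has classifying space $B\pi_0\cG$, which is $B\cG$ by Section \ref{sec:spaces}. Let $X$ be the union of the components of $B\cK$ that map to it. This defines $X\to B\cG$.

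\subsection{Finite generation}
For a tuple $a=(a_{ij})$ of nonnegative integers, consider a compact surface of genus $g$ with $|Q|$ boundary circles and $a_{ij}$ parametrized disks labeled $(i,j)$. Let $\Gamma(a)$ be its mapping class group, where the boundary is fixed pointwise and disks with the same label may be permuted, respecting parametrizations. It contains the mapping class group of a compact surface with finite index, so its homology is finitely generated in each degree.

\begin{lem}\label{stab}
Adding a disk labeled $(i,j)$ next to the boundary induces an isomorphism on $H_q(\Gamma(a))$ if $a_{ij}\geq2q+2$.
\end{lem}
\begin{proof}
Let $a'$ be $a$ with $a_{ij}$ replaced by $0$, and let $M'$ be the interior of the complement of the remaining disks. Since $M'$ is parallelizable, the homotopy fiber of $B\Gamma(a)\to B\Gamma(a')$ is the space of $a_{ij}$ unordered points of $M'$ with labels in $S^1$. Adding a disk is a map over $B\Gamma(a')$ which adds a point near the boundary on the fibers. By \cite[Theorem A]{RW}, the latter map is a homology isomorphism in degrees at most $a_{ij}/2$. The relative Serre spectral sequence gives the claim.
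\end{proof}

\begin{prop}\label{fg}
The homology of $\cK$, and hence of $X$, is finitely generated in each degree.
\end{prop}
\begin{proof}
Let $\cK_{\leq h}$ be the full subcategory of objects of height at most $h$. It is empty for $h=0$. It suffices to show that $H_d(\cK_{\leq h},\cK_{\leq h-1})$ is always finitely generated, and vanishes when $h$ is large in terms of $d$.

\emph{Step 1: excision.} Let $\cK_h$ be the full subcategory of objects of height $h$, and $\cL_h\subset\cK_h$ that of the objects with an active arc. Let $\cK'$ be the full subcategory on the objects of $\cK_{\leq h-1}$ and $\cL_h$. For $M\in\cL_h$, the category of morphisms from $M$ to objects of $\cK_{\leq h-1}$ is equivalent to the poset of faces of a cube of positive dimension which miss the vertex $(+,\dots,+)$. This poset is contractible. By Quillen's Theorem A \cite{Qui}, the inclusion $B\cK_{\leq h-1}\to B\cK'$ is an equivalence.

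Morphisms do not increase height, and all morphisms out of an object without active arcs are invertible. So a chain of morphisms in $\cK_{\leq h}$ which involves an object outside $\cK'$ lies in $\cK_h$. Thus $B\cK_{\leq h}$ is the union of $B\cK'$ and $B\cK_h$ along $B\cL_h$, and
\[
H_*(\cK_{\leq h},\cK_{\leq h-1})\cong H_*(\cK_h,\cL_h).
\]

\emph{Step 2: fixing the boundary.} A \emph{pattern} is a collection of nonempty finite cyclically ordered sets, called cycles, with $|Q_i|$ cycles of color $i$. Patterns with $h$ elements in total form a groupoid with finitely many isomorphism classes and finite automorphism groups. Resolving all active arcs positively and recording the arcs defines a functor from $\cK_h$ to this groupoid. The homotopy fiber of $(\cK_h,\cL_h)$ over a pattern $P$ is the pair $(\cK_P,\cL_P)$ of categories of objects equipped with an identification of their pattern with $P$. By the Serre spectral sequence, it suffices to prove both assertions for these pairs, with a bound on $h$ independent of $P$.

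\emph{Step 3: matchings.} A \emph{matching} $\sigma$ of $P$ is a set of disjoint pairs $(x,x^+)$, where $x^+\neq x$ is the successor of $x$. The active arcs of an object of $\cK_P$ determine a matching. The numbers $n_i$ are fixed by $P$, so $\sigma$ determines the numbers $a_{ij}(\sigma)$ through \eqref{count}. Call $\sigma$ \emph{admissible} if these are all nonnegative. Subsets of admissible matchings are admissible.

The objects with a given admissible matching $\sigma$ form a connected groupoid with automorphism group $\Gamma(a(\sigma))$. Positive resolution maps it to the groupoid of each subset of $\sigma$, and $\cK_P$ is the Grothendieck construction of this diagram. By \cite{Tho}, $B\cK_P$ is the homotopy colimit of the spaces $B\Gamma(a(\sigma))$, and $B\cL_P$ is the homotopy colimit over the nonempty $\sigma$. Hence there is a first quadrant spectral sequence
\[
\mathsf E^1_{p,q}=\bigoplus_{\sigma\text{ admissible},\ |\sigma|=p}H_q(\Gamma(a(\sigma)))\ \Longrightarrow\ H_{p+q}(\cK_P,\cL_P),
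\]
where $d^1$ is the alternating sum of the maps resolving one pair. This proves finite generation.

\emph{Step 4: vanishing.} Choose a color $i$ with $n_i$ maximal, and a longest cycle $z$ of that color, of length $\ell$. Then $n_i\geq h/r$ and $\ell\geq n_i/|Q_i|$. Take $h$ so large that $n_i\geq4d+4$ and $\ell\geq3d+9$.

Let $q\leq d$, and let $\sigma$ be a matching with $|\sigma|\leq d+1$. Write $\sigma=\sigma'\sqcup\sigma''$, where $\sigma'$ consists of the pairs in $z$. For every $j\neq i$,
\[
a_{ij}(\sigma)\geq n_i-2(d+1)\geq2d+2,
\]
while the numbers $a_{i'j}(\sigma)$ with $i'\neq i$ do not depend on $\sigma'$. So $\sigma$ is admissible if and only if $\sigma''$ is. In that case $H_q(\Gamma(a(\sigma)))\to H_q(\Gamma(a(\sigma'')))$ is an isomorphism by Lemma \ref{stab}.

By functoriality, these isomorphisms identify $\mathsf E^1_{*,q}$ in degrees at most $d+1$ with a tensor product of complexes $C'\otimes C''$. Here $C''\subset\mathsf E^1_{*,q}$ is the subcomplex given by the matchings with no pair in $z$, and $C'$ is the augmented chain complex of the simplicial complex of matchings of $z$, with $\sigma'$ in degree $|\sigma'|$. That simplicial complex is the independence complex of an $\ell$-cycle. By \cite{Koz} it is homotopy equivalent to a wedge of one or two spheres of dimension at least $\ell/3-2$. So $C'$ is a complex of free abelian groups with no homology in degrees at most $d$. The K\"unneth theorem gives $\mathsf E^2_{p,q}=0$ for $p,q\leq d$, as required.
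\end{proof}

\subsection{Fractional twists}
\begin{prop}\label{modN}
The composite $X\to B\cG\to B\cH$ is surjective on $H_*(-;\Z/N)$ for all $N\geq1$.
\end{prop}
\begin{proof}
Choose disjoint smooth closed disks $D_q\subset S_g$ centered at the points $q\in Q$, each identified with the unit disk. Let $\cH'\subset\cH$ be the group of diffeomorphisms $f$ which map each $D_q$ onto $D_{f(q)}$ by a rotation. The map $\cH'\to\cH$ is a weak equivalence. Let $\cH_m\subset\cH'$ be the subgroup where all these rotations lie in the cyclic group $C_m\subset\SO(2)$.

The homotopy fiber of $B\cH_m\to B\cH'$ is the torus $(\SO(2)/C_m)^Q$. In the mapping telescope over $m=1!,2!,3!,\dots$, the fiber becomes $K(\Q^Q,1)$, which has the $\Z/N$-homology of a point. So every class in $H_*(B\cH;\Z/N)$ comes from some $B\cH_m$. It remains to factor $B\cH_m\to B\cH$ through $X$.

Put $n=m\prod_i|Q_i|$, and let $M$ be $S_g$ with the open disk of radius $1/2$ removed from each $D_q$. For $q\in Q_i$, give the resulting circle color $i$ and divide it into $n/|Q_i|$ equal plain arcs. In the annulus $M\cap D_q$, place next to each arc one disk labeled $(i,j)$ for each $j\neq i$. Do this in the same way for all $q\in Q_i$, and make all the data invariant under the rotation that advances the arcs by one step. Then $n_i=n$, $s_i=0$ and $a_{ij}=n$, so \eqref{count} holds. Since $m$ divides $n/|Q_i|$, the group $\cH_m$ acts on $M$ by automorphisms. Its induced action on $\widehat M=S_g$ is the given one.

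The space $E_M$ consists of a wedge of $n/|Q_i|$ copies of $\overline U_i$ at each $q\in Q_i$. The points of $Q_i$ are similar, so $U_i$ is the disjoint union of $|Q_i|$ copies of a pointed space $N_i$, based at the points of $Q_i$, and a clopen remainder $R_i$. Both $E_M$ and $n_QE$ therefore consist, for each $i$, of $n$ copies of $R_i$ and a wedge of $n$ copies of $N_i$ at each $q\in Q_i$. Hence $E_M\cong n_QE\cong E$ relative to $Q$, and by Section \ref{sec:class} some $f\in\cH$ takes $E_M$ to $E$.

It follows that $M$ lies in $X$, and that the composite
\[
B\cH_m\to B\mathrm{Aut}_{\cK}(M)\to X\to B\cG\to B\cH
\]
is induced, up to homotopy, by the inclusion followed by conjugation by $f$. Inner automorphisms act trivially on the homology of $B\cH$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Propositions \ref{fg} and \ref{modN}, Lemma \ref{algebra} applies to $X\to B\cH$. This map factors through $B\cG\to B\cH$, which therefore has the same two properties.
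\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:AB}
\subsection{Infinite-genus surfaces}
Let $S^\circ$ be $S$ with a small open disk removed around each marked point. Mapping classes of surfaces with boundary fix the boundary pointwise.

\begin{prop}\label{cap}
If $S$ has infinite genus, the capping homomorphism $\Map(S^\circ)\to\Map(S)$ is an isomorphism on integral homology.
\end{prop}
\begin{proof}
By the Birman exact sequence, capping is surjective, and its kernel $N(S)$ is the fundamental group of the space of $k$ distinct ordered points of $S$, each with a tangent direction. Let $\Sigma$ range over the properly embedded finite-type subsurfaces of genus at least two whose interiors contain the disks. The normal subgroup $C\subset\Map(S)$ of compactly supported classes is the directed colimit of the pure mapping class groups $\PMap(\Sigma)$; see \cite{PW2}. Also $N(S)$ is the colimit of the groups $N(\Sigma)$. Comparing Birman sequences shows that the preimage $C^\circ\subset\Map(S^\circ)$ of $C$ is the colimit of the groups $\PMap(\Sigma^\circ)$.

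By Harer's theorem \cite{Har}, $\PMap(\Sigma^\circ)\to\PMap(\Sigma)$ is an isomorphism on $H_d$ once the genus of $\Sigma$ is large in terms of $d$. Hence $H_*(C^\circ)\to H_*(C)$ is an isomorphism. Since $\Map(S^\circ)/C^\circ=\Map(S)/C$, the result follows by comparing Lyndon--Hochschild--Serre spectral sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The derivatives at the marked points give a map $B\PDiff^k(S)\to B\SO(2)^k$ with homotopy fiber $B\Map(S^\circ)$. Together with the forgetful map, it defines
\[
B\PDiff^k(S)\longrightarrow B\Diff(S)\times B\SO(2)^k.
\]
This is a map over $B\SO(2)^k$ which is the capping map on the fibers. By Proposition \ref{cap} it is a homology isomorphism, and the K\"unneth theorem finishes the proof.
\end{proof}

\begin{rmk}
Proposition \ref{cap} and \cite[Theorem C]{PW1} show that every binary tree surface of infinite genus, such as the blooming Cantor tree, has acyclic mapping class group.
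\end{rmk}

\subsection{Finite-genus surfaces}
\begin{proof}[Proof of Theorem \ref{B}]
Add the marked points to $E$ as isolated points. The resulting space doubles along $F(E)\cup\{p_1,\dots,p_k\}$. Apply Theorem \ref{split}, taking the sets $Q_i$ to be the finite orbits and the singletons $\{p_j\}$. Every homeomorphism of $Y$ preserves each finite orbit, so $B\cG\to B\cH$ is the map $\kappa_F$. This proves (1).

For $l\geq k$, the homotopy fiber of $B\PDiff^{l+1}(S_g)\to B\PDiff^l(S_g)$ is $S_g$ minus $l$ points. It has the homotopy type of a finite complex with Euler characteristic $2-2g-l\neq0$. By the Becker--Gottlieb transfer \cite{BG}, this map is injective on rational cohomology. So is the composite
\[
B\PDiff^{k+1+|F(E)|}(S_g)\to B\PDiff^{k+1}(S_g;F_\bullet)\to B\PDiff^k(S_g),
\]
and hence so is its second arrow. By (1) with $k+1$ marked points, the same holds for $B\PDiff^{k+1}(Y)\to B\PDiff^k(S_g)$. This map factors through $\kappa$, which proves (2).

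The tautological ring of $\mathcal M_{g,k}$ is generated by the Euler classes and the MMM classes pulled back from $\mathcal M_g$. So the first assertion of (3) follows from (2). By (2) and \eqref{socle}, $e^n$ is rationally nonzero for $n\leq g-1$. For $n\geq g$ it is already torsion on $B\Diff_\ast(S_g)$, by \eqref{socle} and finite generation.
\end{proof}

\section{Proofs of Theorems \ref{C} and \ref{D}}\label{sec:CD}
\subsection{A criterion for doubling}
\begin{lem}\label{stable}
If every point of $E$ is stable, then $F(U)$ is finite for every clopen $U\subset E$.
\end{lem}
\begin{proof}
Cover $U$ by finitely many clopen sets $N_l\subset U$, where $N_l$ witnesses the stability of a point $x_l$. If $y\in N_l$, every neighborhood of $x_l$ contains a point similar to $y$. If the similarity class of $y$ in $U$ is finite, it must therefore contain $x_l$. So there are only finitely many finite classes.
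\end{proof}

\begin{prop}\label{vaught}
If $F(U)$ is finite for every clopen $U\subset E$, then $E$ is doubling.
\end{prop}
\begin{proof}
Put $F=F(E)$ and $E'=2_FE$. Define the \emph{type} of $x\in E$ to be its similarity class if $x\notin F$, and $\{x\}$ if $x\in F$. Give each point of $E'$ the type of its image under the fold map. For a clopen subset $U$ of $E$ or $E'$, let $\tau(U)$ be the set of types occurring in $U$, and let $|U|_t\in\{0,1,\dots,\infty\}$ be the number of its points of type $t$. We note three facts.
\begin{enumerate}
\item[(i)] Two points of the same type have arbitrarily small clopen neighborhoods with the same set of types. If the points are not in $F$, the neighborhoods can be chosen homeomorphic by a pointed, type-preserving map. For a point of $F$, use a neighborhood in $E$ and its preimage in $E'$.
\item[(ii)] For each $U$, only finitely many $t$ satisfy $0<|U|_t<\infty$. In $E$ this follows from the hypothesis. A clopen subset of $E'$ is a union of clopen subsets of the two copies of $E$, so it holds there too.
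\item[(iii)] If $\tau(U)=\tau(U')$ and $|U|_t=\infty$, then $|U'|_t=\infty$. Indeed, let $x\in U$ be an accumulation point of points of type $t$, and let $y\in U'$ have the type of $x$. By (i), points of type $t$ accumulate at $y$. When $x\in F$, this uses that $t$ is not the type of $y$.
\end{enumerate}
Write $U\approx U'$ if $|U|_t=|U'|_t$ for all $t$. Every type outside $F$ occurs infinitely often in $E$, so $E\approx E'$.

\emph{Claim.} Let $U\approx U'$, with one set in $E$ and the other in $E'$. For every clopen partition $U=U_1\sqcup U_2$ there is a clopen partition $U'=U_1'\sqcup U_2'$ with $U_l\approx U_l'$ for $l=1,2$.

We first match the sets of types. Let $O_l$ be the set of points of $U'$ whose type lies in $\tau(U_l)$. The sets $O_1,O_2$ cover $U'$, and they are open by (i). By (i) and the compactness of $U_l$, there is a clopen $D_l\subset O_l$ with $\tau(D_l)=\tau(U_l)$. Enlarging $D_l$ inside $O_l$, we may assume that $D_1\cup D_2=U'$.

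A type occurring in $D_1\cap D_2$ occurs in both $U_1$ and $U_2$, and hence at least twice in $U'$. So $D_1\cap D_2$ is a finite union of clopen sets $C$, each admitting a clopen $C'\subset U'\setminus C$ with $\tau(C')=\tau(C)$. For each $C$ in turn, replace $D_1$ by $(D_1\cup C)\setminus C'$ and $D_2$ by $(D_2\cup C')\setminus C$. This preserves $\tau(D_1)$, $\tau(D_2)$ and $D_1\cup D_2$, and removes $C\cup C'$ from the intersection. We end with a partition $U'=U_1'\sqcup U_2'$ such that $\tau(U_l')=\tau(U_l)$.

Next we correct the finite counts. By (iii), $|U_l|_t$ is finite if and only if $|U_l'|_t$ is. Let $\delta$ be the sum of $\bigl||U_l|_t-|U_l'|_t\bigr|$ over all such pairs $(l,t)$. It is finite by (ii). Suppose that a type $t$ contributes to $\delta$. Since $|U|_t=|U'|_t$, this type occurs in both parts, and after possibly exchanging the indices we have:
\begin{itemize}
\item $|U_1'|_t$ is infinite or larger than $|U_1|_t$;
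\item $|U_2'|_t$ is infinite or smaller than $|U_2|_t$.
\end{itemize}
In particular $|U_1'|_t\geq2$, so $t$ is not the type of a point of $F$. Choose $x\in U_1'$ of type $t$. By (i), a small clopen neighborhood $N\subset U_1'$ of $x$ has type-preserving copies in $U_1'\setminus N$ and in $U_2'$. By (ii), applied to $U_1'$ and $U_2'$, we can shrink $N$ and its copies so that every type in $N\setminus\{x\}$ occurs infinitely often in both $U_1'$ and $U_2'$. Moving $N$ from $U_1'$ to $U_2'$ now preserves both sets of types and decreases $\delta$. Repeating this proves the claim.

Apply the claim alternately in $E$ and in $E'$. This gives successively finer clopen partitions of the two spaces, with mesh tending to zero, and compatible bijections between their pieces which respect $\approx$. They determine a homeomorphism $E\to E'$. The piece of $E$ containing $x\in F$ always corresponds to the piece of $E'$ containing $x$, so the homeomorphism is the identity on $F$.
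\end{proof}

\subsection{Infinitely many finite orbits}
\begin{prop}\label{kernel}
If $F(E)$ is infinite, then $\ker\kappa^*=\ker c^*$ in $H^*(B\PDiff^k(S_g);\Q)$. For $k=1$ and $g\geq3$, this kernel contains $e^{g-1}$.
\end{prop}
\begin{proof}
We may place $E$ in the disk that defines $c$. Then $c$ factors through $\kappa$, as in \cite[Section 4.2]{BJM}, so $\ker\kappa^*\subset\ker c^*$ for every $E$. Note also that $B\PDiff^k_\partial(S_{g,1})$ is the circle bundle of tangent directions at $p_{k+1}$ over $B\PDiff^{k+1}(S_g)$.

Let $\alpha\in\ker c^*$. It suffices to show that $\kappa^*\alpha$ vanishes on every finite complex $L$ mapping to $B\PDiff^k(S_g\setminus E)$. Let $Z\to L$ be the associated $S_g$-bundle. The finite orbits $F_1,F_2,\dots$ give subspaces $L_1,L_2,\dots$ of $Z$. They are finite covers of $L$, disjoint from each other and from the $k$ sections. The Thom class of the vertical tangent bundle along $L_i$ gives a class $u_i\in H^2(Z;\Q)$. It vanishes on $Z\setminus L_i$ and restricts on $L_i$ to the vertical Euler class.

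Since $H^2(Z;\Q)$ is finite dimensional, some $u_i$ is a linear combination of the others. Hence the vertical Euler class of $L_i$ is rationally zero. Let $L'\to L_i$ be the circle bundle of vertical directions. By the transfer and the Gysin sequence, both maps
\[
H^*(L;\Q)\to H^*(L_i;\Q)\to H^*(L';\Q)
\]
are injective. Over $L'$ the surface bundle has an additional section with a tangent direction, so $L'\to B\PDiff^k(S_g)$ factors through $c$. Thus $\alpha$ vanishes on $L'$, and therefore on $L$.

Finally, $e_2$ vanishes on $B\PDiff^1_\partial(S_{g,1})$. So \eqref{bsz} gives $(g-2)\,c^*(e^{g-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion is Proposition \ref{kernel}, and it shows that (d) implies (a). Proposition \ref{vaught}, applied to each $U$, shows that (a) implies (b). Theorem \ref{B}(2) shows that (b) implies (c); if $U$ is finite, then $\kappa_F$ is an equivalence and the same transfer argument applies. By \eqref{socle}, (c) implies (d). The last assertion is Lemma \ref{stable}.
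\end{proof}

\begin{exa}\label{exa}
For $n\geq1$, let $K_n$ be obtained by identifying the top point of the ordinal interval $[0,\omega^n]$ with a point of a Cantor set, and call this point $x_n$. Let $E$ be the one-point compactification of $\bigsqcup_nK_n$. Among the points of $E$ without a countable neighborhood, $x_n$ is the only one which is a limit of points of Cantor--Bendixson rank $n-1$ but not of points of rank $n$. So every homeomorphism of $E$ fixes every $x_n$, and $F(E)$ is infinite.
\end{exa}

\begin{rmk}
It is left open in \cite[Section 5.2]{BJM} whether the integral class $e^n$ is nonzero for $n\geq g\geq4$ on a general surface of genus $g$. For $g\geq2$ and $E$ doubling, all powers of $e$ are nonzero if and only if the finite-type mapping class group $\pi_0\PDiff^1(S_g;F_\bullet)$ has torsion. Indeed, by Theorem \ref{B}(1) we may work in this group. A nontrivial finite cyclic subgroup is realized by diffeomorphisms, and detects all powers of $e$ by \cite[Lemma 5.1]{BJM}. If there is no torsion, the group acts freely on Teichm\"uller space and has finite cohomological dimension. The second case occurs for the stable end space $K_1\sqcup\dots\sqcup K_{2g+2}$, because a nontrivial periodic diffeomorphism of $S_g$ has at most $2g+2$ fixed points.
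\end{rmk}

\subsection{Surfaces of genus zero}
\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{B}(1), we may compute in the cohomology of $B\cH$, where $\cH=\PDiff^1(S^2;F_\bullet)$. If $|F(E)|\leq1$, the derivative at $\ast$ gives an equivalence $\cH\simeq\SO(2)$, and the claim follows.

Otherwise let $N>0$ be the greatest common divisor in the statement. Identify $(S^2,\ast)$ with $(\C\cup\{\infty\},\infty)$. Since $\Diff_\ast(S^2)\simeq\SO(2)$, the space $B\cH$ is the Borel construction for the action by rotations on the space of tuples of disjoint subsets of $\C$ of sizes $m_1,\dots,m_s$. Up to sign, $e$ is the first Chern class of the line bundle associated with the standard character of $\SO(2)$. The discriminant of the $i$-th subset and the resultant of the $i$-th and $j$-th subsets are nowhere vanishing equivariant functions, of weights $m_i(m_i-1)$ and $m_im_j$. They trivialize the corresponding powers of the line bundle. Hence $Ne=0$.

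Conversely, let $q>1$ be a prime power dividing $N$. Then each $m_i$ is congruent to $0$ or $1$ modulo $q$, and at most one is congruent to $1$. So there is a tuple fixed by $C_q\subset\SO(2)$, made of free orbits and possibly the origin. The resulting map $BC_q\to B\cH$ pulls $e^n$ back to a generator of $H^{2n}(BC_q)\cong\Z/q$. Thus $q$ divides the order of $e^n$, and that order is $N$.
\end{proof}

\section{The non-lifting theorem for all infinite-type surfaces}\label{sec:E}
Let $\Br_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. We use three facts, all found in \cite[Section 3]{ST}. The commutator subgroup of $\Br_5$ is finitely generated and perfect (Gorin--Lin). Every homomorphism $\Br_5\to\mathrm{GL}_2^+(\R)$ has abelian image. A finitely generated perfect group of $C^1$ diffeomorphisms of a connected manifold which fix a point with trivial derivative is trivial (Thurston \cite{Thu}).

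\begin{proof}[Proof of Theorem \ref{E}]
For each $n\geq3$ there is a homomorphism $\rho:\Br_n\to\Map_\ast(S)$ such that $\rho(\sigma_1)$ and $\rho(\sigma_2)$ do not commute. In infinite genus, take the Dehn twists about a chain of curves. In finite genus, the end space has infinitely many isolated points or contains a clopen Cantor set. So it has $n$ disjoint, nonempty, homeomorphic clopen subsets. By Section \ref{sec:class}, we may assume that they lie in disjoint round disks and are translates of each other, all inside a disk containing no other end and not containing $\ast$. Braid the small disks by translations. Then $\rho(\sigma_1)$ and $\rho(\sigma_2)$ permute the clopen sets by noncommuting transpositions.

Suppose that a finite index subgroup $\Lambda\subset\Map_\ast(S)$ lifts. We may assume that $\Lambda$ is normal. For large $n\geq7$, two generators $\sigma_i,\sigma_j$ with $j\geq i+3$ have the same image in $\Map_\ast(S)/\Lambda$. The images of $\sigma_i$ and $\sigma_{i+1}$ then commute, so they are equal by the braid relation. All pairs of consecutive generators are conjugate, so all generators have the same image. Therefore
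\[
\sigma_i\longmapsto\rho(\sigma_i\sigma_6^{-1}),\qquad1\leq i\leq4,
\]
defines a homomorphism $\Br_5\to\Lambda$ with nonabelian image.

Compose it with the lift. The derivative at $\ast$ has abelian image, so the commutator subgroup of $\Br_5$ fixes $\ast$ with trivial derivative. This subgroup is finitely generated and perfect, so it acts trivially. This contradicts the fact that the image of $\Br_5$ is nonabelian.
\end{proof}

\end{document}
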